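\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zero}{\mathbf{0}}

\title{Fundamental cocycles and block gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the existence problem for fundamental cocycles,
in the sense of Schmidt,
on topologically mixing two-dimensional shifts of finite type.
The answer is negative in general,
and we determine the order of mixing at which existence breaks down.

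If any two $n\times n$ patterns can be glued
across a gap of width $o(\log n)$,
then a fundamental cocycle exists,
with values in an extension of $\Z^2$ by a finite group.
Every such extension occurs.

In contrast, we construct a shift of finite type
with gluing gap $O(\log n)$ which has no fundamental cocycle.
Its first integral cohomology group has infinite rank,
and every finitely generated group receives a cocycle
that cannot be reduced to a proper subgroup.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{What is a fundamental cocycle?\nopunct}

A one-dimensional shift has many cocycles,
since every continuous function generates one.
In dimension two the cocycle identity is a real constraint.
Kammeyer \cite{Ka90} found that
every continuous $\Z/2\Z$-valued cocycle on a full $\Z^2$-shift is
cohomologous to a homomorphism.
Schmidt \cite{Sc95} extended this to a large class of target groups
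and to shifts of finite type with many homoclinic points
and a specification property.
See \cite{CJ17} for actions of other groups.

Many familiar mixing systems do have non-trivial cocycles.
Examples come from the tiling groups and height functions of
Conway, Lagarias and Thurston \cite{CL90,Thu90}.
Schmidt \cite{Sc98} discovered that in several of these systems
one cocycle accounts for all the others.
A continuous cocycle $c^*$ with values in a discrete group $E$ is
called \emph{fundamental}
if every continuous cocycle with values in a discrete group $G$ is
cohomologous to $\theta\circ c^*$
for some homomorphism $\theta:E\to G$.
He constructed such cocycles for domino tilings and other models,
and used them to determine
the projective fundamental groups of Geller and Propp \cite{GP95}.
Einsiedler \cite{Ei01} treated generalized dominoes, L-tiles
and certain systems of paths.
For recent work on cocycles of homshifts and tiling spaces,
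see \cite{CGHO25,CT26,Tho26}.

These existence proofs use the combinatorics of the individual models.
They leave open the following problem, which goes back to \cite{Sc98}.
\begin{quote}
\emph{Does every topologically mixing $\Z^2$-shift of finite type
have a fundamental cocycle?}
\end{quote}
We know of no earlier counterexample.
Nor do we know of an earlier existence theorem
under a mixing hypothesis that permits non-trivial cocycles.

\subsection{What is block gluing?\nopunct}

Topological mixing says that any two patterns can occur together
once they are far enough apart.
Block gluing measures the distance required.
A shift is \emph{$f$-block gluing}
if a gap of width $f(n)$ suffices for any two $n\times n$ patterns.
The case of constant $f$ was introduced
by Boyle, Pavlov and Schraudner \cite{BPS10},
and the general case by Gangloff and Sablik \cite{GS21}.

The growth of $f$ restricts what a shift of finite type can do.
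It was shown in \cite{GS21} that
a gap of order $o(\log n)$ forces the existence of periodic points,
while a linear gap does not.
Logarithmic gaps occur already among homshifts \cite{GHO22},
and further constructions are given in \cite{ST26}.
Thus the problem above has a quantitative form:
one may ask how fast a shift must mix
in order to be sure of having a fundamental cocycle.

\subsection{Main results and methods}

We answer both questions. The threshold is the order $\log n$.

Our first result concerns shifts of finite type
which are $f$-block gluing with $f(n)=o(\log n)$.
We prove that each of them has a fundamental cocycle,
whose target group fits into an exact sequence
\[
1\longrightarrow F\longrightarrow E\longrightarrow\Z^2\longrightarrow0
\]
with $F$ finite (Theorem \ref{existence}).
Every such extension is realized, even with constant gap
(Theorem \ref{realization}).

The proof examines \emph{walls}, that is, configurations
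which differ from a fixed periodic configuration only in a strip.
A cocycle assigns a holonomy to each wall.
Using block gluing, we cut a horizontal wall
and divert its holonomy into two much thinner vertical walls.
It follows that the holonomies form a finite group,
and that the cocycle can be untwisted modulo this group.
Finiteness for each cocycle separately would not be enough.
The main point is that
the order of the group has a bound depending only on the shift,
however large the window through which the cocycle reads a configuration.
We obtain this bound by performing the gluing at a fixed scale,
and then stretching the result until the window is too small to matter.
A cocycle with the largest possible holonomy group
then yields a fundamental one.

Our second result is a shift of finite type
with gap
\[
f(n)=2\lceil\log_2n\rceil+10
\]
and without a fundamental cocycle (Theorem \ref{counter}).
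Its configurations are partitions of the plane into rectangular rooms.
Binary counters force a room of size $2^k$
to display a common word of length $k+1$ along all of its sides,
while the interior may be left blank.
The word is invisible from the middle of a large room,
but it is read by every path that enters or leaves.
This produces infinitely many cohomology classes.
Gluing is cheap because a room that has been cut down to size $n$
needs to display only about $\log_2n$ letters.

Apart from the definitions,
the proofs do not depend on results from the literature.

\section{Preliminaries}

\subsection{Shifts of finite type}

We equip $\Z^2$ with the supremum metric and call its elements sites.
We put $e_0=(1,0)$, $e_1=(0,1)$, $e_2=-e_0$ and $e_3=-e_1$,
with indices in $\Z/4\Z$.
All intervals are intervals of integers.

For a finite set $A$, the shift action on $A^{\Z^2}$ is given by
$(\sigma^ux)(v)=x(v+u)$.
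A shift of finite type (SFT) is a non-empty subset $X\subset A^{\Z^2}$
obtained by forbidding finitely many finite patterns.
It is a nearest neighbour SFT
if every forbidden pattern occupies two sites
of the form $v$ and $v+e_i$.
Every SFT is conjugate to a nearest neighbour SFT
by a higher block recoding.
We say that $X$ is topologically mixing if,
for any non-empty open sets $U,V\subset X$,
we have $\sigma^uU\cap V\neq\emptyset$ for all but finitely many $u$.

For $p\geq1$, we denote by $X^{[p]}$ the space $X$
with the action restricted to $p\Z^2\cong\Z^2$.
This is an SFT whose symbols are the $p\times p$ blocks.
It is a nearest neighbour SFT whenever $X$ is.

\subsection{Cocycles}

All target groups are discrete.
By a cocycle on $X$ with values in $G$, we mean
a continuous map $c:\Z^2\times X\to G$ such that
\[
c(u+v,x)=c(u,\sigma^vx)c(v,x).
\]
By compactness, there is $r\geq1$ such that
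the four maps $c(e_i,\cdot)$ depend only on the symbols in $[-r,r]^2$.
We call such an $r$ a radius of $c$.
Two cocycles $c$ and $c'$ are cohomologous if
\[
c'(u,x)=b(\sigma^ux)c(u,x)b(x)^{-1}
\]
for a continuous map $b:X\to G$, called a transfer function.
When $G$ is abelian,
the cohomology classes form a group $H^1(X,G)$.

\begin{definition}[\cite{Sc98}]
A cocycle $c^*:\Z^2\times X\to E$ is fundamental
if, for every group $G$ and every cocycle $c:\Z^2\times X\to G$,
there is a homomorphism $\theta:E\to G$
such that $c$ is cohomologous to $\theta\circ c^*$.
\end{definition}

\begin{lemma}\label{finiteH1}
If $X$ has a fundamental cocycle, then $H^1(X,\Z/2\Z)$ is finite.
\end{lemma}

\begin{proof}
The maps $c^*(e_0,\cdot)$ and $c^*(e_1,\cdot)$ take finitely many values,
and $\theta\circ c^*$ is determined by the images of these values.
\end{proof}

\subsection{Block gluing}

Two rectangles in $\Z^2$ are said to be $g$-separated
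if at least $g$ full rows, or at least $g$ full columns,
lie strictly between them.

\begin{definition}[\cite{BPS10,GS21}]
Let $f$ be a function from the positive integers to themselves.
An SFT $X$ is $f$-block gluing if,
for any $f(n)$-separated $n\times n$ squares $B,B'$ and any $x,x'\in X$,
there is $y\in X$ which agrees with $x$ on $B$ and with $x'$ on $B'$.
\end{definition}

The same conclusion then holds for $f(n)$-separated rectangles
whose sides have length at most $n$,
because they can be enlarged to $f(n)$-separated squares.
Clearly $X$ is topologically mixing.
A recoding by $(s{+}1)\times(s{+}1)$ blocks replaces $f(n)$
with $f(n+s)+s$,
and passing to $X^{[p]}$ replaces it with $\lceil f(pn)/p\rceil$.
Both operations preserve the condition $f(n)=o(\log n)$.
We shall use this condition in the form $|A|^{f(n)}=n^{o(1)}$.

The next lemma is due to Gangloff and Sablik.
We recall its proof,
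since the same pigeonhole argument recurs in Section 3.

\begin{lemma}[\cite{GS21}]\label{periodic}
An $f$-block gluing SFT with $f(n)=o(\log n)$ has
a point with finite orbit.
\end{lemma}

\begin{proof}
We may assume that the SFT is a nearest neighbour SFT.
Take $n>|A|^{f(n)+1}$.
Glue a row of length $n$ at height $0$
to a copy of itself at height $f(n)+1$.
Two of the $n$ columns of the resulting rectangle coincide.
The block between them can be repeated in both directions.
\end{proof}

\section{Holonomy of walls}

In this section we attach a finite group to each cocycle,
bound its order, and untwist the cocycle modulo this group.
Evaluating cocycles along paths that run out
into a reference configuration is a device from \cite{Sc95,Sc98}.
Cocycles were used to define invariants of defects in \cite{Pi07}.

Throughout the section,
$Y\subset A^{\Z^2}$ is a nearest neighbour SFT with $|A|\geq2$.
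We assume that $Y$ is $f$-block gluing with $f(n)=o(\log n)$,
and that $Y$ contains the constant configuration $\zero$
for some symbol $0\in A$.
A configuration is said to vanish where it takes the value $0$.
Fix $k_0$ such that
\begin{equation}\label{k0}
|A|^{f(3k)}<k\qquad\text{for all }k\geq k_0.
\end{equation}

Let $c:\Z^2\times Y\to G$ be a cocycle of radius $r$.
The map $\rho(u):=c(u,\zero)$ is a homomorphism.
For $x\in Y$ and $u,v\in\Z^2$, define
\[
T_x(v,u):=\rho(v)^{-1}c(v-u,\sigma^ux)\rho(u).
\]
Then $T_\zero=1$, and
\begin{equation}\label{transport}
\begin{split}
T_x(w,v)T_x(v,u)&=T_x(w,u),\\
T_{\sigma^wx}(v,u)&=\rho(w)T_x(v+w,u+w)\rho(w)^{-1}.
\end{split}
\end{equation}
Moreover, $T_x(v,u)=T_y(v,u)$ whenever $x$ and $y$ agree
within distance $r$ of some lattice path from $u$ to $v$.

\begin{definition}
A \emph{horizontal wall} of thickness at most $k$ is
a point $x\in Y$ which vanishes outside $\Z\times J$
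for an interval $J$ with $|J|=k$.
Its \emph{holonomy} is
\[
\hol(x):=T_x(v,u),
\]
where $u$ lies more than $r$ below the strip $\Z\times J$ and
$v$ lies more than $r$ above it.
Vertical walls and their holonomies $\hol'(x)$ are defined likewise,
with $u$ on the left and $v$ on the right.
We write $H(c)$ for the subgroup of $G$
generated by the holonomies of all horizontal walls.
\end{definition}

The holonomy does not depend on $u$ and $v$,
because $T_x$ is trivial along paths far from the strip.
By \eqref{transport},
\begin{equation}\label{conjugate}
\hol(\sigma^wx)=\rho(w)\hol(x)\rho(w)^{-1},
\end{equation}
and so $\rho(\Z^2)$ normalizes $H(c)$.
If $\theta$ is a homomorphism defined on $G$, and
if $c'$ is obtained from $c$ by a transfer function $b$,
then taking $u$ and $v$ far from the strip gives
\begin{equation}\label{natural}
H(\theta\circ c)=\theta(H(c)),\qquad
H(c')=b(\zero)H(c)b(\zero)^{-1}.
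\end{equation}

Let $W_k$ and $W'_k$ be the sets of holonomies of
horizontal and vertical walls of thickness at most $k$.
Let $V_g\subset W'_g$ be the set of holonomies of
vertical walls supported in $[1,g]\times\Z$.

\begin{definition}
A \emph{cap} of width $g$ for a horizontal wall $x$ is a point $z\in Y$
with the following properties.
\begin{enumerate}
\item $z$ agrees with $x$ on $(-\infty,0]\times\Z$
and vanishes on $[g+1,\infty)\times\Z$.
\item There are vertical walls $z^+,z^-$ supported in $[1,g]\times\Z$
such that $z=z^+$ on all sufficiently high rows and
$z=z^-$ on all sufficiently low rows.
\end{enumerate}
\end{definition}

\begin{lemma}\label{caphol}
We have $|V_g|\leq|A|^g$.
If a horizontal wall $x$ has a cap of width $g$,
then $\hol(x)\in V_g^{-1}V_g$.
\end{lemma}

\begin{proof}
Suppose that two vertical walls supported in $[1,g]\times\Z$
agree on the row of height $0$.
The upper half of one and the lower half of the other
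form a third vertical wall.
Computing its holonomy once far above and once far below,
we see that the two given walls have the same holonomy.
This proves the first assertion.

Let $z$ be a cap for $x$,
and consider a large square centred at the origin.
The values of $T_z$ along its left and right sides,
traversed upwards, are $\hol(x)$ and $1$.
The values along its top and bottom sides,
traversed to the right, are $\hol'(z^+)$ and $\hol'(z^-)$.
Hence $\hol'(z^+)\hol(x)=\hol'(z^-)$.
\end{proof}

The following lemma does not involve the cocycle.

\begin{lemma}\label{caps}
Let $x$ be a horizontal wall.
\begin{enumerate}
\item If $x$ has thickness at most $k$, where $k\geq k_0$,
then $x$ has a cap of width $f(3k)$.
\item Suppose that $x$ has a cap of width $g$ and
vanishes on a band of more than $|A|^g$ consecutive rows.
For any $q\geq1$, one can insert zero rows into this band,
their number being a positive multiple of $q$,
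so that the resulting wall still has a cap of width $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\:
Put $g:=f(3k)$ and let $x$ be supported in $\Z\times J$ with $|J|=k$.
Let $J^+$ and $J^-$ be the intervals of $k$ integers
immediately above and below $J$, and let $J^*:=J^-\cup J\cup J^+$.
Block gluing gives $y\in Y$ which agrees with $x$ on $\{0\}\times J^*$
and vanishes on $\{g+1\}\times J^*$.

By \eqref{k0}, the restriction of $y$ to $[0,g+1]\times J^*$ has
two equal rows at heights $s<t$ in $J^+$.
All its rows with height in $J^+$ begin and end with $0$.
Repeat the rows of heights $s,\dots,t-1$ periodically in both directions,
and extend by $0$ to the left and right.
This gives a vertical wall $z^+$.
In the same way, two equal rows at heights $s'<t'$ in $J^-$ give
a vertical wall $z^-$.

On $[1,g]\times\Z$, let $z$ be equal to $z^+$ at heights at least $s$,
to $z^-$ at heights at most $t'$, and to $y$ in between.
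Let $z$ be equal to $x$ to the left of this strip
and to $0$ to the right of it.
Each pair of adjacent symbols in $z$ occurs in
one of $x$, $y$, $z^+$, $z^-$ and $\zero$.
Hence $z\in Y$, and $z$ is a cap.

(2)\:
On the band, a cap $z$ vanishes outside the columns $1,\dots,g$.
Hence two entire rows of $z$ in the band coincide,
say those of heights $s<t$.
Insert $q$ further copies of the rows of heights $s,\dots,t-1$.
The result is a cap for the wall
obtained by inserting $q(t-s)$ zero rows into $x$.
\end{proof}

\begin{proposition}\label{bound}
There is an integer $m$, depending only on $Y$, such that
$|H(c)|<m$ for every cocycle $c$ on $Y$.
Moreover, every element of $H(c)$ is the holonomy of a horizontal wall.
\end{proposition}

\begin{proof}
For $k\geq k_0$, we have $f(3k)<k$ by \eqref{k0}.
The two lemmas above,
together with their analogues with the coordinates interchanged, give
\[
W_k\subset(W'_{k-1})^{-1}W'_{k-1},\qquad
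W'_k\subset W_{k-1}^{-1}W_{k-1}.
\]
By induction, all $W_k$ and $W'_k$ lie
in the group generated by $S:=W_{k_0}$.
Thus $S$ generates $H(c)$.
The same lemmas show that
\[
|S|\leq N:=|A|^{2f(3k_0)}.
\]
Since $f(n)=o(\log n)$, we can choose $m$ so that
\begin{equation}\label{choosem}
|A|^{2g}<m,\qquad\text{where }g:=f\bigl(3m(k_0+N+m)\bigr).
\end{equation}
The numbers $N$, $m$ and $g$ do not depend on $c$.

We claim that $S^m\subset V_g^{-1}V_g$.
By \eqref{conjugate}, conjugation by $\rho(e_1)$ permutes $S$,
and its orbits have length at most $N$.
Consequently, each element of $S$ is the holonomy of a wall
supported in any prescribed strip of $k_0+N$ rows.
Given $s_1,\dots,s_m\in S$, choose $m$ such strips,
numbered from the bottom, with $m$ rows between consecutive strips.
Place a wall with holonomy $s_j$ in the $j$-th strip.
Together these walls form a wall of thickness at most $m(k_0+N+m)$.
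It has a cap of width $g$ by Lemma \ref{caps} (1).

Take a multiple $q$ of $N!$ with $q>2r$.
Then $\rho(qe_1)$ commutes with every element of $S$.
As $m>|A|^g$, we may apply Lemma \ref{caps} (2)
to each of the bands between the strips.
We obtain a wall $x$ with a cap of width $g$.
Each of its $m$ constituents has been moved by a multiple of $qe_1$,
and so has kept its holonomy.
The constituents are now separated by more than $2r$ zero rows,
and therefore $\hol(x)=s_m\cdots s_1$.
The claim follows from Lemma \ref{caphol}.

By \eqref{choosem}, $|S^m|<m$.
Since $1\in S$, the sets $S,S^2,\dots,S^m$ increase,
and so $S^j=S^{j+1}$ for some $j<m$.
Then $S^m=S^j$ is a finite subset of $G$ closed under multiplication.
It is thus a subgroup, and equals $H(c)$.
We have also seen that each element of $S^m$ is the holonomy of a wall.
\end{proof}

We now construct the transfer function.
For a horizontal wall $y$, put
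\[
P(y):=T_y(v,0),
\]
where $v$ is any site far above the wall.

\begin{lemma}\label{half}
Let $K\geq r$ and $L:=r+|A|^{4K+2}$.
If two walls $y,y'$ supported in $\Z\times[-K,K]$ agree on
$[-L,L]\times[-r,r]$, then $P(y')\in H(c)P(y)$.
\end{lemma}

\begin{proof}
By the choice of $L$, there are $s<t$ in $[r,L]$ such that
the columns $s$ and $t$ coincide in $y$ and also coincide in $y'$.
In both walls, replace the columns from $s$ onwards
by the periodic repetition of the columns $s,\dots,t-1$.
Make the analogous replacement on the left.
This does not alter the walls on $[-r,r]\times\Z$,
and hence does not alter $P(y)$ or $P(y')$.
So we may assume that $y$ and $y'$ agree on $\Z\times[-r,r]$.

Let $z$ be the wall which is equal to $y$ at heights at most $r$
and to $y'$ at heights at least $-r$.
For $u$ far below the origin, we have
\[
\hol(z)=P(y')T_y(0,u),\qquad\hol(y)=P(y)T_y(0,u).
\]
Hence $P(y')=\hol(z)\hol(y)^{-1}P(y)$.
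\end{proof}

\begin{proposition}\label{untwist}
There is a continuous map $b:Y\to G$ with $b(\zero)=1$ such that
\[
b(\sigma^ux)c(u,x)b(x)^{-1}\in\rho(u)H(c)
\]
for all $u\in\Z^2$ and $x\in Y$.
\end{proposition}

\begin{proof}
Put $K:=r+f(n)+2$ and $L:=r+|A|^{4K+2}$,
where $n$ is so large that $4L+1\leq n$.
Such an $n$ exists because $L=n^{o(1)}$.
Let $B:=[-L,L]\times[-r,r]$ and let $B^+$ be its $1$-neighbourhood.

We first show that each $x\in Y$ agrees on $B^+$ with a wall
supported in $\Z\times[-K+1,K-1]$.
Glue the restriction of $x$ to $[-2L,2L]\times[-r-1,r+1]$
to a zero row of the same length at height $K$.
Then glue the resulting pattern on $[-2L,2L]\times[-r-1,K]$
to a zero row at height $-K$.
This gives a pattern on $[-2L,2L]\times[-K,K]$.
Since $L>|A|^{2K+1}$, two of its columns in $[L+1,2L]$ coincide,
and so do two of its columns in $[-2L,-L-1]$.
Use them to continue the pattern periodically to the right and left,
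and extend by $0$ above and below.
This is the required wall.

For $x\in Y$, choose a wall $\hat x$ supported in $\Z\times[-K,K]$
which agrees with $x$ on $B$.
We make the choice depend only on $x|B$, and take $\hat\zero=\zero$.
Then $b(x):=P(\hat x)$ is continuous and $b(\zero)=1$.

Let $x\in Y$ and $e\in\{e_0,e_1\}$.
Take a wall $y$ supported in $\Z\times[-K+1,K-1]$
which agrees with $x$ on $B^+$.
By Lemma \ref{half},
\[
b(x)\in H(c)P(y),\qquad b(\sigma^ex)\in H(c)P(\sigma^ey).
\]
We have $c(e,x)=c(e,y)=\rho(e)T_y(e,0)$, and so \eqref{transport} gives
\[
P(\sigma^ey)c(e,x)=\rho(e)T_y(v+e,e)T_y(e,0)=\rho(e)P(y).
\]
Since $\rho(e)$ normalizes $H(c)$, the assertion holds for $u=e$.
The cocycle identity extends it to all $u$.
\end{proof}

\section{Shifts with sublogarithmic gap}

Let $X$ be an $f$-block gluing SFT with $f(n)=o(\log n)$.
After recoding, we assume that it is a nearest neighbour SFT.
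By Lemma \ref{periodic},
we can fix $p\geq1$ and a point $x_0\in X$ fixed by $\Lambda:=p\Z^2$.
Section 3 applies to $Y=X^{[p]}$ with $\zero=x_0$.
For a cocycle $c$ on $X$,
we write $H(c)$ for the group associated with its restriction to $\Lambda$.

\begin{definition}
A cocycle $c:\Z^2\times X\to E$ is \emph{reduced}
if there is a homomorphism $\pi:E\to\Z^2$
such that $\pi(c(u,x))=u$ for all $u$ and $x$, and $\Ker\pi=H(c)$.
\end{definition}

In this situation $E$ is an extension of $\Z^2$ by a finite group,
whose order is bounded in terms of $X$ by Proposition \ref{bound}.
We first pass from $\Lambda$ back to the whole of $\Z^2$.

\begin{proposition}\label{reduce}
Every cocycle $c:\Z^2\times X\to G$ is cohomologous to a cocycle $c'$
such that
\[
(u,x)\longmapsto(c'(u,x),u)
\]
is a reduced cocycle with values in a subgroup $E\subset G\times\Z^2$.
Here $\pi$ is the second projection, and $\Ker\pi=H(c)\times\{0\}$.
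\end{proposition}

\begin{proof}
Put $H:=H(c)$ and $\rho(l):=c(l,x_0)$ for $l\in\Lambda$.
Let $c'$ be obtained from $c$
by the transfer function of Proposition \ref{untwist}.
Then $H(c')=H$, and
\begin{equation}\label{onLambda}
c'(l,x)\in\rho(l)H\qquad\text{for all }l\in\Lambda,\ x\in X.
\end{equation}
Fix $u\in\Z^2$ and put $\gamma_u:=c'(u,x_0)$.
The cocycle identity gives
\begin{equation}\label{square}
c'(l,\sigma^ux)=c'(u,\sigma^lx)c'(l,x)c'(u,x)^{-1}.
\end{equation}
Thus $(l,x)\mapsto c'(l,\sigma^ux)$ is a cocycle for $\Lambda$,
obtained from $c'$ by the transfer function $c'(u,\cdot)$.
By \eqref{natural}, its holonomies generate $\gamma_uH\gamma_u^{-1}$.
By \eqref{onLambda}, they all lie in $H$.
Since $H$ is finite, $\gamma_u$ normalizes $H$.

Consider the double coset $D(x):=Hc'(u,x)H$.
By \eqref{onLambda} and \eqref{square},
\[
D(\sigma^lx)=\rho(l)D(x)\rho(l)^{-1}.
\]
Hence $\Lambda$ permutes the level sets of $D$,
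which form a finite clopen partition of $X$.
A subgroup of finite index preserves each of them.
As $X$ is topologically mixing, there is only one level set.
Therefore $c'(u,x)\in H\gamma_uH=\gamma_uH$ for all $x$.

The cocycle identity now gives $\gamma_u\gamma_vH=\gamma_{u+v}H$.
It follows that
\[
E:=\{(g,u)\in G\times\Z^2\mid g\in\gamma_uH\}
\]
is a subgroup containing the values of $(c'(u,x),u)$.
The second coordinate of every holonomy of this cocycle is zero,
so its holonomies generate $H\times\{0\}$.
\end{proof}

\begin{theorem}\label{existence}
Let $X$ be an $f$-block gluing $\Z^2$-SFT with $f(n)=o(\log n)$.
\begin{enumerate}
\item $X$ has a fundamental cocycle
with values in an extension of $\Z^2$ by a finite group.
More precisely, a reduced cocycle $c^*$ is fundamental
if and only if $|H(c^*)|\geq|H(c)|$ for every cocycle $c$ on $X$.
\item Any two reduced fundamental cocycles have isomorphic target groups.
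\item Every cocycle on $X$ with values in a torsion-free group is
cohomologous to a homomorphism defined on $\Z^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)\:
By Propositions \ref{bound} and \ref{reduce},
there is a reduced cocycle $c^*:\Z^2\times X\to E^*$
for which $|H(c^*)|$ is maximal among all cocycles.
Let $c^*$ be any such cocycle,
and let $\pi^*:E^*\to\Z^2$ be the associated homomorphism.

Given a cocycle $c$ with values in $G$,
apply Proposition \ref{reduce} to the pair $(c^*,c)$.
We obtain cocycles $c_1$ and $c_2$, cohomologous to $c^*$ and $c$,
such that $(c_1(u,x),c_2(u,x),u)$ is a reduced cocycle with values in
a subgroup
\[
E\subset E^*\times G\times\Z^2.
\]
Denote the three projections of $E$ by $p_1$, $p_2$ and $\pi$.
By \eqref{natural}, $p_1$ maps $\Ker\pi$ onto $H(c^*)=\Ker\pi^*$.
By maximality, it does so bijectively.
In particular $p_1$ induces an endomorphism of $\Z^2$,
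which sends $u$ to $\pi^*(c_1(u,x_0))$.
For $u\in\Lambda$,
the element $c_1(u,x_0)$ is conjugate to $c^*(u,x_0)$.
So this endomorphism fixes $\Lambda$ pointwise and must be the identity.
Hence $p_1:E\to E^*$ is an isomorphism.
Put $\theta:=p_2\circ p_1^{-1}$.
Then $c_2=\theta\circ c_1$,
and therefore $c$ is cohomologous to $\theta\circ c^*$.

Conversely, if $c^*$ is fundamental, then by \eqref{natural}
every $H(c)$ is isomorphic to a quotient of $H(c^*)$.

(2)\:
If $c$ is also reduced and fundamental,
the argument above shows that $p_2$ is an isomorphism as well.

(3)\:
The finite group $H(c)$ is trivial.
Hence the cocycle $c'(u,x)$ of Proposition \ref{reduce}
does not depend on $x$.
\end{proof}

There is no further restriction on the groups that arise.
For direct products $F\times\Z^2$, the shift used in the next proof is
the quotient of the full shift $F^{\Z^2}$ by $F$; compare \cite{Sc98}.

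\begin{theorem}\label{realization}
Let $\pi:E\to\Z^2$ be a surjective homomorphism with finite kernel $F$.
There is an SFT which is block gluing with constant gap
and has a reduced fundamental cocycle with values in $E$.
\end{theorem}

\begin{proof}
For a set-theoretic section $s:\Z^2\to E$ of $\pi$, define
\[
x_s(v):=\left(s(v+e_0)s(v)^{-1},\ s(v+e_1)s(v)^{-1}\right)
\in\pi^{-1}(e_0)\times\pi^{-1}(e_1).
\]
Let $X$ be the set of all $x_s$.
These are exactly the labellings of the edges of $\Z^2$
by lifts of their directions
whose product around every unit square is trivial.
Hence $X$ is an SFT.
The section $s$ is determined by $x_s$
up to right multiplication by an element of $F$.
Since the values of a section can be chosen independently,
$X$ is block gluing with gap $1$.

Define a cocycle by $c^*(u,x_s):=s(u)s(0)^{-1}$.
Write the periodic point $x_0$ as $x_{s_0}$ with $s_0(0)=1$.
Each horizontal wall is $x_s$ for a unique section $s$
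which equals $s_0$ far below.
Far above, $s$ equals $s_0a$ for some $a\in F$,
and the holonomy of the wall for $c^*$ is $a$.
Every $a\in F$ occurs, and so $c^*$ is reduced.

Suppose that two sections $s,s'$ give walls with the same $a$.
The section equal to $s$ on the left half-plane
and to $s'$ on the right half-plane again gives a wall.
It follows that $x_s$ and $x_{s'}$ have the same holonomy
for every cocycle $c$.
By the last assertion of Proposition \ref{bound},
we get $|H(c)|\leq|F|$.
Theorem \ref{existence} (1) shows that $c^*$ is fundamental.
\end{proof}

\begin{remark}
The specification property of \cite{Sc95} and
the strip-gluing property used in \cite[Section 5]{CGHO25} lead,
in the presence of a dense homoclinic class,
to the triviality of all cocycles with values in discrete groups.
Theorem \ref{realization} shows that
block gluing does not have this consequence, even with constant gap.
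Theorem \ref{existence} describes what remains true.
Its proof needs no assumption on homoclinic points.
\end{remark}

\section{A shift with logarithmic gap}

In this section we construct the counterexample.

\subsection{Rooms and their labels}

A \emph{room} is a product of two non-empty intervals of $\Z$,
finite or infinite.
We encode a partition of $\Z^2$ into rooms by recording, at each site,
to which of its four neighbours it is joined,
two neighbours being joined when they lie in the same room.
The encodings are characterized by two local conditions:
joining is symmetric, and
if $v$ is joined to $v+e_i$ and $v+e_{i+1}$,
then both of these sites are joined to $v+e_i+e_{i+1}$.
Indeed, these conditions force two maximal horizontal runs
which are joined at one place
to have the same extent and to be joined everywhere.

Let $R$ be a room and $i\in\Z/4\Z$.
An \emph{$i$-line} of $R$ is a non-empty intersection of $R$
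with a line parallel to $e_{i+1}$.
All $i$-lines have the same cardinality $N_i(R)$, possibly infinite,
and there are $N_{i+1}(R)$ of them.
For $v\in R$, put
\[
h_i(v):=\sup\{j\geq0\mid v-je_i\in R\}.
\]
We say that $R$ \emph{has side $i$} if $h_i$ is finite.
In that case the $i$-lines are the level sets of $h_i$.

A \emph{decoration} of $R$ assigns to each $v\in R$ and each $i$
a label $\ell_i(v)\in\{0,1,*\}$ and three bits:
a digit $d_i(v)$, a carry $a_i(v)$ and a marker $m_i(v)$.
These must satisfy the following rules.
\begin{enumerate}
\item[(R1)] $\ell_i$ is constant on each $i$-line.
\item[(R2)] If $h_i(v)=0$, then $a_i(v)=1$.
If $a_i(v)=1$, then $\ell_i(v)\neq*$.
\item[(R3)] If $v+e_{i+1}\in R$, then
$d_i(v+e_{i+1})\equiv d_i(v)+a_i(v)\pmod 2$.
\item[(R4)] If $d_i(v)=a_i(v)=1$,
then $v+e_i\in R$ and $a_i(v+e_i)=1$.
\item[(R5)] If $h_i(v)=h_{i+1}(v)=0$, then $m_i(v)=1$.
\item[(R6)] Suppose that $m_i(v)=1$ and that
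neither $\ell_i(v)$ nor $\ell_{i+1}(v)$ is $*$.
Then $\ell_i(v)=\ell_{i+1}(v)$,
and $m_i(v+e_i+e_{i+1})=1$ if this site lies in $R$.
\end{enumerate}
Thus a binary counter runs along each side,
and a diagonal of markers compares the labels at each corner.
The rules allow additional carries and markers to appear without cause,
a freedom that we shall need for gluing.

Let $X$ be the set of all partitions of $\Z^2$ into decorated rooms.
All the rules are local, and so $X$ is an SFT.
The decorations of different rooms are independent.
A room with a single site can be decorated
by $\ell_i=d_i=0$ and $a_i=m_i=1$.

We say that $v$ has a carry in layer $i$ if $a_i(v)=1$.
By (R3), the digits at successive carries on an $i$-line alternate.
Hence (R4) implies the following \emph{halving property}:
if a segment of an $i$-line has $t$ carries,
then its translate by $e_i$ has at least $\lfloor t/2\rfloor$ carries,
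and lies in $R$ when $t\geq2$.

When $R$ has side $i$,
we write $L_i(j)$ for the value of $\ell_i$ on the line $h_i=j$.
If there is no such line, we put $L_i(j):=*$.

\begin{lemma}\label{labels}
Let $R$ be a decorated room.
\begin{enumerate}
\item If $R$ has side $i$ and $2^j\leq N_i(R)$, then $L_i(j)\neq*$.
\item Suppose that $R$ has sides $i$ and $i+1$,
and that neither $L_i(j')$ nor $L_{i+1}(j')$ is $*$ for any $j'\leq j$.
Then $L_i(j)=L_{i+1}(j)$.
\item If $R$ is infinite,
then it is a quadrant, a half-plane or the whole plane.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\:
The line $h_i=0$ has at least $2^j$ carries.
By the halving property, the line $h_i=j$ exists and has a carry.
Now apply (R2).

(2)\:
Start from the corner given by (R5), and apply (R6) successively
at the sites with $h_i=h_{i+1}=j'$ for $j'=0,1,\dots,j$.

(3)\:
Suppose that $N_i(R)$ is infinite and $N_{i+1}(R)$ is finite.
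Then $R$ has side $i$, and by (1) it has infinitely many $i$-lines.
This is a contradiction.
\end{proof}

We say that $R$ is \emph{$k$-large} if $N_0(R),N_1(R)\geq2^k$.
By Lemma \ref{labels} (3),
the sides of any room are connected to one another through corners.
Hence, if $R$ is $k$-large and $R\neq\Z^2$, then
$L_i(k)$ takes the same value in $\{0,1\}$ for all sides $i$ of $R$.
We denote this value by $\lambda_k(R)$, and put $\lambda_k(\Z^2):=0$.

An infinite room is $k$-large for every $k$.
If it does not have side $i$, we define $L_i(j):=\lambda_j(R)$.
With this convention,
assertions (1) and (2) of Lemma \ref{labels} hold
for all rooms and all $i$, whether or not the sides exist.

\subsection{Gluing}

We describe a standard way of filling in digits and carries
on consecutive finite $i$-lines.
Go through the lines in the direction $e_i$.
On each line, put only those carries
which are forced by the first part of (R2) or by (R4).
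Let the digit at the first site of the line be $0$,
and define the other digits by (R3).
We call this the \emph{minimal filling}.
A line filled in this way which has $t$ carries
forces exactly $\lfloor t/2\rfloor$ carries on the next line.

\begin{proposition}\label{closing}
Let $B$ be an $n\times n$ square.
Put $M:=\lceil\log_2n\rceil+5$ and
let $B^+$ be the $M$-neighbourhood of $B$.
For every $x\in X$, there is $y\in X$ which agrees with $x$ on $B$,
and in which every site outside $B^+$ is a room by itself.
In particular, $X$ is $f$-block gluing with $f(n)=2\lceil\log_2n\rceil+10$.
\end{proposition}

\begin{proof}
Replace each room $R$ of $x$ that meets $B$ by $R':=R\cap B^+$,
and make every remaining site a room by itself.
This does not change the encoding of the partition on $B$.
It suffices to decorate each $R'$ in agreement with $x$ on $R'\cap B$.

Below, $h_i$ and $N_i$ refer to $R'$,
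while $L_i(j)$ refers to the decorated room $R$.
Say that $i$ is \emph{cut}
if $R$ extends beyond $B^+$ in the direction $-e_i$.
In that case put
\[
S_i:=\{v\in R'\mid h_i(v)<M\}.
\]
This set consists of $M$ of the $i$-lines and is disjoint from $B$.
If $i$ is not cut, put $S_i:=\emptyset$.
At least one $i$-line meets $B$,
and it lies after $S_i$ and before $S_{i+2}$ in the direction $e_i$.
We have $N_i\leq n+2M<2^{M-1}$, and hence
\[
k_i:=\lfloor\log_2N_i\rfloor\leq M-2.
\]
We start from the restriction to $R'$ of the decoration of $R$,
and modify it in three steps.

\emph{Labels.}
We change $\ell_i$ only on $S_i$.
The line $h_i=j$ receives the label $L_i(j)$ if $j\leq k_i$,
and the label $*$ if $k_i<j<M$.
Since $N_i\leq N_i(R)$, the former labels differ from $*$
by Lemma \ref{labels} (1).
Rule (R1) holds.

\emph{Digits and carries.}
We replace $d_i$ and $a_i$ on $S_i$ and on $S_{i+2}$
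by the minimal filling.
In $S_i$, the line $h_i=j$ has $\lfloor N_i/2^j\rfloor$ carries.
So carries occur only for $j\leq k_i$, where the label is not $*$,
and nothing is forced on the first line after $S_i$.

The first line of $S_{i+2}$ has at most $N_i$ carries.
Hence its last line has none, and no carry is forced outside $R'$.
Moreover, the carries on its first line are also present in $x$.
By induction and the halving property for $x$,
each line of $S_{i+2}$ has at most as many carries
as $x$ has on the same segment.
As $\ell_i$ is unchanged there, no carry lies on a line labelled $*$.
On the remaining lines the rules are inherited from $x$.
Thus (R2), (R3) and (R4) hold.

\emph{Markers.}
If neither $i$ nor $i+1$ is cut, then $\ell_i$ and $\ell_{i+1}$ are
unchanged, and we leave $m_i$ as it is.
Otherwise, set $m_i=0$ on $S:=S_i\cup S_{i+1}$.
Then mark the corner $h_i=h_{i+1}=0$,
and continue marking in the direction $e_i+e_{i+1}$
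until the diagonal leaves $R'$,
or until we have marked a site where $\ell_i$ or $\ell_{i+1}$ is $*$.
If $i'\in\{i,i+1\}$ is cut, this happens at the latest
on the line $h_{i'}=k_{i'}+1$.
So all newly marked sites lie in $S$.

Suppose that neither label is $*$
at the newly marked site with $h_i=h_{i+1}=j$.
Then $j\leq k_{i'}$ for each cut index $i'\in\{i,i+1\}$.
Hence, for all $j'\leq j$, the labels at the $j'$-th site of the diagonal
are $L_i(j')$ and $L_{i+1}(j')$, and neither is $*$.
By Lemma \ref{labels} (2), the two labels at the $j$-th site agree.
Outside $S$, the symbols $\ell_i$, $\ell_{i+1}$ and $m_i$ are unchanged,
and the step $e_i+e_{i+1}$ never leads from $R'\setminus S$ into $S$.
Thus (R5) and (R6) hold, and the decoration is complete.

Finally, if two $n\times n$ squares are $2M$-separated,
then their $M$-neighbourhoods are disjoint.
We can carry out the construction in both of them at once.
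\end{proof}

\subsection{Cocycles}

Let $G$ be a group, let $k\geq0$,
and let $\phi:\{0,1\}^{k+1}\to G$ be any map with $\phi(0,\dots,0)=1$.
Call a site \emph{deep} if its room is $k$-large
and $h_i>k$ at this site for all $i$.
For $x\in X$, let $R$ be the room containing the origin, and define
\[
\Phi(x):=\begin{cases}
\phi(\lambda_0(R),\dots,\lambda_k(R))&\text{if the origin is deep,}\\
1&\text{otherwise.}
\end{cases}
\]
The map $\Phi$ is in general discontinuous.
We set
\[
c_\phi(u,x):=\Phi(\sigma^ux)\Phi(x)^{-1}.
\]

\begin{lemma}
The map $c_\phi$ is a continuous cocycle.
\end{lemma}

\begin{proof}
The cocycle identity is clear.
It suffices to prove continuity when $u$ is a unit vector.
Whether a site is deep is determined by the symbols
within distance $2^k$ of it.
If neither $0$ nor $u$ is deep, then $c_\phi(u,x)=1$.
If both are deep, then they lie in the same room,
and again $c_\phi(u,x)=1$.

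Suppose that exactly one of them is deep.
The other one, say $v$, lies in the same room $R$
and satisfies $h_i(v)=k$ for some $i$.
Then
\[
\lambda_j(R)=\ell_i\bigl(v-(k-j)e_i\bigr)\qquad(0\leq j\leq k).
\]
Hence $c_\phi(u,x)$ is determined by the symbols
in a bounded neighbourhood of the origin.
\end{proof}

Let $x_*\in X$ be the configuration with the single room $\Z^2$,
in which all labels are $*$ and all bits are $0$.

\begin{lemma}\label{detect}
For every $\lambda\in\{0,1\}^{k+1}$ and every neighbourhood $U$ of $x_*$,
there are $x\in U$ and $u\in\Z^2$ such that
$\sigma^ux\in U$ and $c_\phi(u,x)=\phi(\lambda)$.
One can take $u$ in $p\Z^2$ for any given $p\geq1$.
\end{lemma}

\begin{proof}
Let $s\geq k+2$, and extend $\lambda=(\lambda_0,\dots,\lambda_k)$ by zeros.
Decorate a square room of side $2^s$ as follows.
For each $i$, use the minimal filling on all $i$-lines.
Give the line $h_i=j$ the label $\lambda_j$ if $j\leq s$,
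and the label $*$ otherwise.
Let $m_i=1$ exactly at the sites with $h_i=h_{i+1}\leq s+1$.
There are no carries on the lines $h_i>s$, and so all the rules hold.
Every site with $h_i>s+1$ for all $i$ has the same symbol as $x_*$.

Place one such room with the zero word around the origin.
Place another with the word $\lambda$ around a distant site $u\in p\Z^2$,
and make every other site a room by itself.
If $s$ is large and the two sites are central in their rooms,
the resulting point $x$ has the required properties.
\end{proof}

\begin{theorem}\label{counter}
The SFT $X$ is $f$-block gluing with $f(n)=2\lceil\log_2n\rceil+10$.
In particular, it is topologically mixing.
Its periodic points are dense, and the following hold.
\begin{enumerate}
\item $H^1(X,\Z)$ has infinite rank, and $H^1(X,\Z/2\Z)$ is infinite.
\item $X$ has no fundamental cocycle.
\item For every finitely generated group $G$,
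there is a cocycle on $X$ with values in $G$
which is not cohomologous to a cocycle with values in a proper subgroup.
\end{enumerate}
Assertions {\rm(1)}--{\rm(3)} also hold for $X^{[p]}$ for every $p\geq1$.
\end{theorem}

\begin{proof}
The gluing property is Proposition \ref{closing}.
The pattern on $B^+$ constructed there is a union of whole rooms.
It can therefore be repeated periodically,
and so the periodic points are dense.

Suppose that a cocycle $c'$ is obtained from $c_\phi$
by a transfer function $b$.
Choose a neighbourhood $U$ of $x_*$ on which $b$ is constant.
By Lemma \ref{detect}, the elements
\begin{equation}\label{values}
b(x_*)\phi(\lambda)b(x_*)^{-1},\qquad\lambda\in\{0,1\}^{k+1},
\end{equation}
are all values of $c'$.

When $G$ is abelian, $\phi\mapsto[c_\phi]$ is a homomorphism
from $G^{2^{k+1}-1}$ to $H^1(X,G)$.
By \eqref{values}, it is injective.
Since $k$ is arbitrary, we obtain (1).
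Assertion (2) follows from (1) and Lemma \ref{finiteH1}.
For (3), choose $k$ and $\phi$ so that the values of $\phi$ generate $G$.
Then the elements \eqref{values} also generate $G$.

The same argument applies to the restriction of $c_\phi$ to $p\Z^2$,
by the last assertion of Lemma \ref{detect}.
\end{proof}

\begin{remark}
The shift $X^{[p]}$ is block gluing with gap $(2/p)\log_2n+O(1)$.
Thus, for every $\ep>0$,
there is an SFT with gap at most $\ep\log n+O(1)$
and without a fundamental cocycle.
In this sense the hypothesis of Theorem \ref{existence} is sharp,
and the same examples show that it is sharp for assertion (3)
of that theorem.
Our results do not decide the question for irregular gap functions
with $\liminf f(n)/\log n=0<\limsup f(n)/\log n$.
\end{remark}

\begin{remark}
The height cocycles of \cite{CL90,Thu90,Sc98} can grow linearly
along some configurations,
and cocycles of this kind obstruct strong forms of mixing;
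see \cite{CT26}.
The cocycles $c_\phi$ behave differently.
Each of them takes only finitely many values
on the whole of $\Z^2\times X$,
and is the coboundary of a Borel function.
For this reason they can coexist with a logarithmic gap.
\end{remark}

\end{document}
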